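\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\xB}{\mathcal{B}}
\newcommand{\xE}{\mathcal{E}}
\newcommand{\xF}{\mathcal{F}}
\newcommand{\xR}{\mathcal{R}}
\newcommand{\xS}{\mathcal{S}}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\PosF}{\mathsf{Pos}_{\mathcal{F}}}
\newcommand{\PosV}{\mathsf{Pos}_{\mathcal{V}}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\NF}{\mathsf{NF}}
\newcommand{\PCP}{\mathsf{PCP}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\gen}{\rightharpoonup}
\newcommand{\loose}{\rightsquigarrow}
\newcommand{\con}[1]{\Leftrightarrow_{#1}}
\newcommand{\coni}[1]{\Leftrightarrow^{\infty}_{#1}}

\begin{document}

\title{Church--Rosser Modulo and Completion without Left-Linearity}
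\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huet characterized the Church--Rosser property modulo an equational theory
$\xB$ by syntactic critical pairs, for left-linear rewrite systems which
terminate modulo $\xB$. Niederhauser, Hirokawa and Middeldorp showed that
prime critical pairs suffice, both in this criterion and in finite runs of
completion. We remove left-linearity from both results. A system which
terminates modulo $\xB$ is Church--Rosser modulo $\xB$ if and only if its
prime critical pairs are joinable and its normal forms are closed under
$\xB$. For finite systems and finite $\xB$ the second condition is decidable
in polynomial time, so the criterion is effective whenever $\xB$-equivalence
is decidable. For AC, the second condition disappears if repeated variables
are compared modulo AC, and neither AC unification nor AC matching is
needed. Both criteria yield correctness results for finite and infinite runs
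of completion.
\end{abstract}

\maketitle

\section{Introduction}

Completion modulo an equational theory $\xB$ keeps unorientable axioms, such
as those of associative and commutative (AC) symbols, outside of the term
rewrite system (TRS). The general approach \cite{PS81,JK86} pays for this
with matching and unification modulo $\xB$. Huet's approach \cite{H80} needs
neither. It computes syntactic overlaps among the rules and between rules and
axioms, and it uses the ordinary rewrite relation. Inference systems for it
were given by Bachmair \cite{B91} and Avenhaus \cite{A95}. Niederhauser,
Hirokawa and Middeldorp proved that only prime critical pairs have to be
considered, both in Huet's criterion \cite[Theorem~3.16]{NHM25} and in finite
runs of completion \cite[Theorem~4.12]{NHM25}.

These results on Huet's approach require left-linearity, because a $\xB$-step
below a repeated variable can destroy a redex. There are infinitely many such
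variable overlaps, and \cite[Section~3]{NHM25} names them as the obstacle to
an analysis by critical pairs. Jouannaud and Kirchner \cite{JK86} return to
$\xB$-matching and $\xB$-unification for the rules which are not left-linear.
Lucas \cite{L26} represents variable overlaps by finitely many conditional
pairs. Such a pair stands for all substitutions which satisfy its condition,
so its joinability is still a statement about infinitely many terms. We are
not aware of an earlier decision procedure for the Church--Rosser property
modulo $\xB$ of ordinary rewriting which covers non-left-linear rules.

This article removes the restriction. After the preliminaries, we show in
Section~\ref{sec:cr} that variable overlaps never have to be joined: it is
enough that the term obtained by the $\xB$-step is reducible at all
(Theorem~\ref{thm:main}). This is a condition on left-hand sides only, and in
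Section~\ref{sec:dec} we decide it in polynomial time for every finite $\xB$
(Theorem~\ref{thm:ptime}). Hence the Church--Rosser property of finite TRSs
which terminate modulo $\xB$ is decidable as soon as $\xB$-equivalence is.
The same analysis shows that the reducibility condition is restrictive. In
Section~\ref{sec:ac} we therefore let a rule apply when the subterms matched
by a repeated variable are merely $\xB$-equivalent. For a class of theories
which contains AC, the criterion of \cite{NHM25} then holds for all TRSs that
terminate modulo $\xB$, with the same critical pairs and no further condition
(Theorem~\ref{thm:loose}). For general theories with finite equivalence
classes the corresponding property is undecidable. Finally,
Section~\ref{sec:completion} extends the correctness theorem of \cite{NHM25}
to non-left-linear systems and to infinite runs (Theorem~\ref{thm:runs}).

\section{Preliminaries}

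We use the standard notions of term rewriting \cite{BN98} and mostly follow
the notation of \cite{NHM25}.

\subsection{Rewriting Modulo}

Terms are built from a signature $\xF$ and infinitely many variables. The
size of $t$ is $|t|$, and $\PosF(t)$ and $\PosV(t)$ are its function and
variable positions. A term \emph{encompasses} $t$ if it has an instance of
$t$ as a subterm. The strict part of this quasi-order is well-founded, and
terms which encompass each other are variants.

Throughout, $\xB$ is a set of equations with $\Var(e) = \Var(e')$ for all
$e \approx e' \in \xB$, as in \cite{H80,NHM25}. The equations need not be
linear. We write $\xB^\pm$ for the symmetric closure of $\xB$, $\sim$ for
$\leftrightarrow^*_\xB$, and $[t]$ for the $\sim$-class of $t$. Terms in the
same class are \emph{equivalent}. For a TRS $\xR$ we abbreviate $\to_\xR$ to
$\to$ and put ${\to_{\xR/\xB}} = {\sim \cdot \to \cdot \sim}$. A reduction
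order $>$ is \emph{$\xB$-compatible} if
${\sim \cdot > \cdot \sim} \subseteq {>}$, and then $\gtrsim$ denotes
${>} \cup {\sim}$. The TRS $\xR$ \emph{terminates modulo $\xB$} if
$\to_{\xR/\xB}$ is well-founded. This holds if and only if $\xR$ is contained
in a $\xB$-compatible reduction order, for instance $\to^+_{\xR/\xB}$. A
\emph{conversion} is a sequence of $\leftrightarrow_{\xR \cup \xB}$-steps.

Let ${\to} \subseteq {\gen} \subseteq {\to_{\xR/\xB}}$. Terms $t$ and $u$ are
\emph{$\gen$-joinable} if $t \gen^* t'$ and $u \gen^* u'$ for some
$t' \sim u'$. The relation $\gen$ is \emph{Church--Rosser modulo $\xB$} if
all convertible terms are $\gen$-joinable. For ${\gen} = {\to}$ we just say
\emph{joinable} and attribute the property to $\xR$. If $\xR \subseteq {>}$,
we have the following fact, since otherwise $t \gtrsim u$:
\begin{equation}
\label{eq:step}
\text{if $u > t$, every valley joining $t$ and $u$ has at least one step from $u$.}
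\end{equation}
A TRS is \emph{$\xB$-complete} if it is terminating and Church--Rosser modulo
$\xB$. It is a \emph{presentation} of a set of equations $\xE$ if
${\leftrightarrow^*_{\xR \cup \xB}} = {\leftrightarrow^*_{\xE \cup \xB}}$.

\begin{lem}
\label{lem:nf}
Let $\xS$ be $\xB$-complete and let $\xR$ terminate modulo $\xB$. If
$\xR \subseteq {\leftrightarrow^*_{\xS \cup \xB}}$ and
$\NF(\xR) \subseteq \NF(\xS)$, then $\xR$ is a $\xB$-complete presentation
of $\xS$.
\end{lem}

\begin{proof}
If $t \leftrightarrow^*_{\xS \cup \xB} u$, then $\xR$-normal forms of $t$ and
$u$ are $\xS$-normal forms which are convertible in $\xS \cup \xB$. Hence
they are equivalent.
\end{proof}

\subsection{Critical Peaks and Cliffs}

A \emph{local peak} has the form $t \leftarrow s \to u$ and a
\emph{local cliff} has the form $t \leftarrow s \leftrightarrow_\xB u$. We
call $u$ the \emph{$\xB$-side} of the cliff. Suppose the cliff applies
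$\ell \to r$ at position $o$ and the equation at position $p$. It is a
\emph{variable cliff} if $p \geq oq$ for some $q \in \PosV(\ell)$.

Let $(\ell_1,r_1)$ and $(\ell_2,r_2)$ be variable-disjoint variants of
elements of $\xR \cup \xB^\pm$, let $p \in \PosF(\ell_2)$, and let $\mu$ be a
most general unifier of $\ell_1$ and $\ell_2|_p$. Then $s = \ell_2\mu$ admits
an inner step to $s[r_1\mu]_p$ and a root step to $r_2\mu$. They form a
\emph{critical peak} if both use $\xR$ (root overlaps of a rule with itself
are excluded), and a \emph{critical cliff} if exactly one uses $\xR$. The two
results form a \emph{critical pair}. The peak, cliff or pair is \emph{prime}
if all proper subterms of $s|_p$ are $\xR$-normal forms \cite{KMN88,NHM25}.
The pairs of prime critical peaks form the set $\PCP(\xR)$, and those of
prime critical cliffs form $\PCP^\pm(\xR,\xB^\pm)$.

The Critical Pair Lemma \cite{H80,HMSW19} states that the ends of a local
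peak have a common reduct, unless the peak is an instance of a critical peak
placed in a context, with the steps at the corresponding positions.

\section{Church--Rosser Criterion}
\label{sec:cr}

Our starting point is the following refinement of Huet's theorem. It will be
a special case of Theorem~\ref{thm:main} and is not used in the proofs.

\begin{thm}[{\cite[Theorem~3.16]{NHM25}}]
\label{thm:nhm}
Let $\xR$ be left-linear and terminating modulo $\xB$. Then $\xR$ is
Church--Rosser modulo $\xB$ if and only if all pairs in
$\PCP(\xR) \cup \PCP^\pm(\xR,\xB^\pm)$ are joinable.
\end{thm}

\begin{exa}
Left-linearity cannot simply be deleted. For
$\xR = \{\m{f}(x,x) \to \m{c}\}$ and $\xB = \{\m{a} \approx \m{b}\}$ there
are no critical pairs, but the variable cliff
$\m{c} \leftarrow \m{f}(\m{a},\m{a}) \leftrightarrow_\xB \m{f}(\m{a},\m{b})$
connects two inequivalent normal forms.
\end{exa}

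In this example the $\xB$-side of the cliff is irreducible. One might expect
a second kind of failure, in which the $\xB$-side is reducible but leads to a
wrong normal form. We show that critical pairs together with reducibility
already exclude this.

\subsection{Connectedness}

For later use we replace joinability by a version of the connectedness of
Winkler and Buchberger \cite{WB86}. Fix a $\xB$-compatible reduction order
$>$ with $\xR \subseteq {>}$. Also fix a relation $\gen$ which is closed
under contexts and substitutions and satisfies
${\to} \subseteq {\gen} \subseteq {\to_{\xR/\xB}}$.

\begin{defi}
We write $t \con{s} u$ if there is a conversion between $t$ and $u$ all of
whose terms are smaller than $s$. A local peak $t \leftarrow s \to u$ is
\emph{connected} if $t \con{s} u$. A local cliff
$t \leftarrow s \leftrightarrow_\xB u$ is \emph{$\gen$-connected} if
$u \gen v$ and $t \con{s} v$ for some $v$. The TRS $\xR$ is
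\emph{$\gen$-connected} if its prime critical peaks are connected and its
prime critical cliffs are $\gen$-connected.
\end{defi}

The relation $\con{s}$ is symmetric and transitive, and it depends only on
$[s]$. Connectedness of peaks and cliffs is preserved by contexts and
substitutions. A peak with $\gen$-joinable ends is connected, and by
\eqref{eq:step} a cliff with $\gen$-joinable ends is $\gen$-connected.

The next lemma disposes of primality. As in \cite{HMSW19,NHM25}, its proof
passes through innermost steps.

\begin{lem}
\label{lem:prime}
Let $\xR$ be $\gen$-connected.
\begin{enumerate}
\item Every local peak is connected.
\item Every local cliff which is not a variable cliff is $\gen$-connected.
\end{enumerate}
\end{lem}

\begin{proof}
A term is a normal form if one of its instances is. Hence a critical peak or
cliff is prime if, in some instance, the proper subterms below its inner step
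are normal forms.

(1) By the Critical Pair Lemma, a peak is therefore connected if its steps
are parallel, or if one step is innermost and lies at or below the other.
Given $t \leftarrow s \to u$, choose innermost steps $s \to t'$ and
$s \to u'$ at or below the two given steps. The new steps are parallel or at
the same position. Thus $t \con{s} t' \con{s} u' \con{s} u$.

(2) Let $t \leftarrow s \leftrightarrow_\xB u$, where $\ell \to r$ is applied
at $o$, $s|_p = e\theta$ and $u = s[e'\theta]_p$. Suppose first that $s|_p$
is a normal form. Then either $o \parallel p$ and the steps commute, or
$p = op'$ with $p' \in \PosF(\ell)$ and the cliff comes from a prime critical
cliff.

Now suppose that $s|_p$ is reducible. By (1) we may replace $s \to t$ by an
innermost step at a position $po'$. If $o' \in \PosF(e)$, the cliff comes
from a prime critical cliff. Otherwise the step rewrites an occurrence of
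$\theta(z)$ to some term $d$, where $z \in \Var(e) = \Var(e')$. Let $\theta'$
map $z$ to $d$ and agree with $\theta$ elsewhere. Then
$t \to^* s[e\theta']_p \sim s[e'\theta']_p$ and $u \to^+ s[e'\theta']_p$.
\end{proof}

We also need the following variant of Newman's Lemma.

\begin{lem}
\label{lem:newman}
Suppose that the set of $\gen$-normal forms is closed under $\sim$, and that
$t \con{s} t'$ whenever $s \sim s'$, $s \gen t$ and $s' \gen t'$. Then $\gen$
is Church--Rosser modulo $\xB$.
\end{lem}

\begin{proof}
Call $s$ unambiguous if all $\gen$-normal forms of members of $[s]$ are
equivalent. The ends of a conversion through unambiguous terms have
equivalent normal forms, because this holds for each single step. So it
suffices to show by induction along $>$ that every term $s$ is unambiguous.
This is clear if $[s]$ consists of normal forms. Otherwise it contains none.
Two normalizing sequences from members of $[s]$ then begin with steps to
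terms $t$ and $t'$ such that $t \con{s} t'$. All terms of this conversion are
unambiguous by the induction hypothesis.
\end{proof}

\subsection{Variable Cliffs}

The following lemma is the key step. Its proof does not try to close a
variable cliff directly. It repeats the offending $\xB$-step everywhere in
both terms until they coincide.

\begin{lem}
\label{lem:key}
Let $\xR$ be $\to$-connected. If $s \leftrightarrow_\xB u$, $s \to t$ and
$u \to v$, then $t \con{s} v$.
\end{lem}

\begin{proof}
Call reducible terms $s_1 \sim s_2$ \emph{linked} if $t_1 \con{s_1} t_2$ for
all steps $s_1 \to t_1$ and $s_2 \to t_2$. By Lemma~\ref{lem:prime}(1) it is
enough to check one pair of steps, and being linked is an equivalence
relation on reducible terms. We have to show that $s$ and $u$ are linked.

Let the $\xB$-step replace the subterm $a$ of $s$ by $b$. We may assume
$a \neq b$ and, by symmetry, $|a| \geq |b|$. Write $s_1 \hookrightarrow s_2$
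if $s_2$ results from $s_1$ by replacing one occurrence of $a$ by $b$. The
variables of $a$ and $b$ are not instantiated here. Every such step is a
$\xB$-step. It either decreases the size, or it preserves the size and
decreases the number of occurrences of $a$. So $\hookrightarrow$ terminates.
It is confluent because distinct occurrences of $a$ are parallel. Hence $s$
and $u$ have the same $\hookrightarrow$-normal form.

We claim that every $\xR$-reducible term $s_1$ which contains $a$ is linked
to some $s_2$ with $s_1 \hookrightarrow^+ s_2$. Take a step
$s_1 = C[\ell\sigma] \to C[r\sigma]$ and any $\hookrightarrow$-step from
$s_1$. If they do not form a variable cliff, the claim is
Lemma~\ref{lem:prime}(2). Otherwise $\sigma(x) \hookrightarrow d$ for some
$x \in \Var(\ell)$. Let $\sigma'$ map $x$ to $d$ and agree with $\sigma$
elsewhere. Then
\[
s_1 \hookrightarrow^+ C[\ell\sigma'] \to C[r\sigma'] \sim C[r\sigma],
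\]
so we can take $s_2 = C[\ell\sigma']$.

By the claim and induction along $\hookrightarrow$, every $\xR$-reducible
term is linked to its $\hookrightarrow$-normal form. Thus $s$ and $u$ are
linked to the same term.
\end{proof}

It remains to describe the most general $\xB$-sides of variable cliffs. Let
$\Sigma$ be the alphabet of all pairs $(f,i)$ where $f \in \xF$ and $i$ is an
argument position of $f$. The \emph{trace} of $p = i_1 \cdots i_n \in \Pos(t)$
is the word $\tr(t,p) = (f_1,i_1) \cdots (f_n,i_n)$, where $f_j$ is the symbol
of $t$ at $i_1 \cdots i_{j-1}$. Conversely, for a word
$w = (f_1,i_1) \cdots (f_n,i_n)$ and a term $a$, let $w[a]$ be the term which
has $a$ at a position with trace $w$, and in which the $k$-th argument of
$f_j$ is a variable $z_{j,k}$ for every $k \neq i_j$. These pairwise distinct
variables are the \emph{side variables} of $w$.

\begin{defi}
A \emph{site} consists of a left-hand side $\ell$ of $\xR$, a position $q$ of
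a variable $x$ which occurs more than once in $\ell$, and an equation
$e \approx e' \in \xB^\pm$ with $e \neq e'$. We rename such that $\ell$ and
$e$ share no variables and contain none of the $z_{j,k}$. Let $m = \ell[y]_q$
for a further fresh variable $y$. For a subterm $M$ of $m$ we write
\[
M_w(a,b) = M\{x \mapsto w[a],\, y \mapsto w[b]\}.
\]
The terms $m_w(e,e')$, for all sites and all $w \in \Sigma^*$, are the
\emph{split terms} of $\xR$.
\end{defi}

For instance, $\m{f}(z + \m{a}, z + \m{b})$ is a split term for the left-hand
side $\m{f}(x,x)$ and the equation $\m{a} \approx \m{b}$. Left-linear TRSs
have no split terms. The next lemma does not assume termination.

\begin{lem}
\label{lem:split}
The set $\NF(\xR)$ is closed under $\sim$ if and only if all $\xB$-sides of
critical cliffs and all split terms are reducible.
\end{lem}

\begin{proof}
Each of these terms is one $\xB$-step away from a reducible term; for a split
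term this is the redex $m_w(e,e)$. For the converse we show that the
$\xB$-side $u$ of every local cliff $t \leftarrow s \leftrightarrow_\xB u$ is
reducible. Let $s|_o = \ell\sigma$, $s|_p = e\theta$ and $u = s[e'\theta]_p$
with $e \neq e'$. If $o \parallel p$ or the redex lies in the substitution
part of $e\theta$, then $u$ still contains $\ell\sigma$. If the steps overlap
at a function position, $u$ encompasses the $\xB$-side of a critical cliff.

Otherwise $p = oqp'$ where $\ell|_q$ is a variable $x$. If $x$ occurs once in
$\ell$, then $u|_o$ is an instance of $\ell$. If not, let
$w = \tr(\sigma(x),p')$. Then $u|_o$ is an instance of $m_w(e,e')$: use
$\theta$ on the variables of $e$, use $\sigma$ on the remaining variables of
$\ell$, and map the side variables to the corresponding subterms of
$\sigma(x)$.
\end{proof}

\begin{lem}
\label{lem:cr}
If $\xR$ is $\to$-connected and all split terms are reducible, then $\xR$ is
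Church--Rosser modulo $\xB$.
\end{lem}

\begin{proof}
The $\xB$-sides of critical cliffs are reducible by Lemma~\ref{lem:prime}(2).
So $\NF(\xR)$ is closed under $\sim$ by Lemma~\ref{lem:split}. If $s \sim s'$,
$s \to t$ and $s' \to t'$, then all terms of a $\xB$-conversion from $s$ to
$s'$ are reducible. Applying Lemma~\ref{lem:key} to each of its steps, or
Lemma~\ref{lem:prime}(1) if it is empty, gives $t \con{s} t'$. We conclude by
Lemma~\ref{lem:newman}.
\end{proof}

We arrive at the main result of this section. Neither $\xR$ nor $\xB$ has to
be finite.

\begin{thm}
\label{thm:main}
For a \textup{TRS} $\xR$ which terminates modulo $\xB$, the following
statements are equivalent.
\begin{enumerate}
\item $\xR$ is Church--Rosser modulo $\xB$.
\item All pairs in $\PCP(\xR) \cup \PCP^\pm(\xR,\xB^\pm)$ are joinable and
$\NF(\xR)$ is closed under $\sim$.
\item All pairs in $\PCP(\xR) \cup \PCP^\pm(\xR,\xB^\pm)$ are joinable and
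all split terms are reducible.
\end{enumerate}
\end{thm}

\begin{proof}
Let ${>} = {\to^+_{\xR/\xB}}$. If (1) holds and $u \sim s \to t$, then $u$ is
reducible by \eqref{eq:step}. So (1) implies (2). Lemma~\ref{lem:split} shows
that (2) implies (3), and Lemma~\ref{lem:cr} shows that (3) implies (1).
\end{proof}

\begin{exa}
\label{exa:plain}
Let $\xF = \{\m{a},\m{b},\m{c},\m{f}\}$ and $\xB = \{\m{a} \approx \m{b}\}$,
and let $\xR$ consist of the size-decreasing rules
\begin{align*}
\m{f}(x,x) &\to \m{c} &
\m{f}(\m{a},\m{b}) &\to \m{c} &
\m{f}(\m{c},\m{f}(x,y)) &\to \m{c} \\
\m{f}(\m{f}(x,y),\m{f}(x',y')) &\to \m{c} &
\m{f}(\m{b},\m{a}) &\to \m{c} &
\m{f}(\m{f}(x,y),\m{c}) &\to \m{c}
\end{align*}
Each side of a critical pair is $\m{c}$ or a redex, so all critical pairs are
joinable. A split term is $\m{f}(\m{a},\m{b})$ or $\m{f}(\m{b},\m{a})$, or
both its arguments have root $\m{f}$. Hence $\xR$ is $\xB$-complete. The
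non-left-linear rule is the only one which reduces $\m{f}(x,x)$. If a unary
symbol $\m{g}$ is added to $\xF$, completeness is lost because of the split
term $\m{f}(\m{g}(\m{a}),\m{g}(\m{b}))$.
\end{exa}

Termination modulo $\xB$ cannot be weakened to termination in the equivalence
of (1) and (3), already for left-linear TRSs \cite[Example~3.18]{NHM25}.

\section{Decidability}
\label{sec:dec}

There are usually infinitely many split terms. In this section we decide
whether $\NF(\xR)$ is closed under $\sim$. We assume that $\xF$, $\xR$ and
$\xB$ are finite and part of the input, with arities written in unary.
Neither termination nor decidability of $\sim$ is assumed.

\subsection{Open Words}

Let $h$ be the greatest length of a position in a left-hand side of $\xR$.
Let $P$ be the set of all factors of traces in left-hand sides, including the
empty word, and let $W = \{vv' \mid v,v' \in P\}$. The set $W$ is closed
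under factors. If the left-hand sides have total size $n$, then
$|W| \leq n^4$.

Fix a site. Two terms are \emph{apart} if neither occurs in the other at a
position of length at most $2h$. In particular they are different. The next
lemma says that, for $w \notin W$, a match cannot depend on which such terms
are placed at the end of $w$.

\begin{lem}
\label{lem:paths}
Let $M$ be a subterm of $m$ and $\ell'$ a left-hand side of $\xR$. Let $a$
and $b$ be apart and contain no side variable of $w$. If $M_w(a,b)$ is an
instance of $\ell'$ but $M_w(x,y)$ is not, then $w \in W$.
\end{lem}

\begin{proof}
Let $G = M_w(x,y)$ and $\delta = \{x \mapsto a,\, y \mapsto b\}$, so that
$G\delta = M_w(a,b)$. Every occurrence of $x$ or $y$ in $G$ has a trace
$\alpha w$, where $\alpha$ is a trace in $M$.

Suppose that some $p \in \PosF(\ell')$ is not in $\PosF(G)$, and take $p$
minimal. Then $G|_p$ is a variable and $G\delta|_p$ is not, so
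$G|_p \in \{x,y\}$. Hence $w$ is a suffix of $\tr(\ell',p)$ and $w \in W$.

Otherwise $G$ agrees with $\ell'$ on $\PosF(\ell')$. Since $G$ is not an
instance of $\ell'$, some variable of $\ell'$ has positions $p_1$ and $p_2$
with $G|_{p_1} \neq G|_{p_2}$, whereas $G\delta|_{p_1} = G\delta|_{p_2}$.
Choose $o$ such that $G|_{p_1o}$ and $G|_{p_2o}$ exist and have different
root symbols. As $\delta$ unifies these terms, one of them is $x$ or $y$, say
$G|_{p_1o}$. Put $\beta_i = \tr(\ell',p_i)$ and
$\gamma = \tr(G\delta|_{p_1},o) = \tr(G\delta|_{p_2},o)$. Then
\[
\beta_1\gamma = \alpha_1 w
\quad\text{and}\quad
G\delta|_{p_2o} \in \{a,b\}
\]
for some trace $\alpha_1$ in $M$. If $p_2o \in \Pos(M)$, then $\gamma \in P$.
So $\beta_1\gamma \in W$ and therefore $w \in W$.

It remains to rule out $p_2o \notin \Pos(M)$. In that case $p_2o$ lies in a
copy of $w[x]$ or $w[y]$. It does not address a side variable, because
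$G\delta|_{p_2o} \in \{a,b\}$. Hence $\beta_2\gamma = \alpha_2 w'$ for a
trace $\alpha_2$ in $M$ and a factorization $w = w'w''$. Comparing lengths
gives
\[
|w''| = |\beta_1| - |\alpha_1| - |\beta_2| + |\alpha_2| \leq 2h.
\]
If $w''$ is empty, then $\{G|_{p_1o},G|_{p_2o}\} = \{x,y\}$ and thus $a = b$.
Otherwise $G\delta|_{p_2o}$, which is $a$ or $b$, has $a$ or $b$ as a proper
subterm at depth $|w''|$. This subterm must be the other one of the two. Both
cases contradict apartness.
\end{proof}

\begin{defi}
A word $w$ is \emph{open} for the site if $w[e]$ and $m_w(x,y)$ are normal
forms.
\end{defi}

The split term $m_w(e,e')$ contains $w[e]$ and is an instance of $m_w(x,y)$.
So it is reducible unless $w$ is open.

\begin{lem}
\label{lem:open}
If $\NF(\xR)$ is closed under $\sim$, then every open word belongs to $W$.
\end{lem}

\begin{proof}
We first find terms $a$ and $b$ in $[e]$ which are apart. If neither of $e$
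and $e'$ is a subterm of the other, take $a = e$ and $b = e'$. Otherwise
$\{e,e'\} = \{d,D[d]\}$ for a nonempty context $D$. Take $a = D[d]$ and
$b = D^{2h+1}[a]$. Both are equivalent to $d$. A subterm of $b$ at depth at
most $2h$ either properly contains $a$, or it is parallel to the hole in a
copy of $D$ and hence a proper subterm of $a$. Since also $|b| > |a|$, the
terms are apart.

Let $w$ be open. The terms $w[a]$ and $w[b]$ are equivalent to $w[e]$, so
they are normal forms. The term $m_w(a,b)$ is equivalent to the redex
$m_w(a,a)$, so it is reducible. Thus it has a redex at some $p \in \PosF(m)$.
As $m_w(x,y)$ is a normal form, Lemma~\ref{lem:paths} applies to $M = m|_p$.
\end{proof}

\begin{lem}
\label{lem:dfa}
A deterministic finite automaton accepting the open words of a site can be
constructed in polynomial time.
\end{lem}

\begin{proof}
Let $W' = W \cup W\Sigma$. Suppose that $M_w(x,y)$ is an instance of a
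left-hand side $\ell'$, where $M$ is a subterm of $m$. We observe that the
shortest prefix $v$ of $w$ for which $M_v(x,y)$ is an instance of $\ell'$
belongs to $W'$. This is clear if $v$ is empty. If $v = v'c$ with
$c \in \Sigma$, then $M_v(x,y) = M_{v'}(a,b)$, where $a$ and $b$ are the
subterms of $v[x]$ and $v[y]$ with trace $v'$. They are different, have the
same size, and contain no side variable of $v'$. So $v' \in W$ by
Lemma~\ref{lem:paths}.

We claim that $w$ is not open if and only if there is a $v \in W'$ such that
\begin{enumerate}
\item $v$ is a prefix of $w$ and $m_v(x,y)$ is reducible, or
\item $v$ is a factor of $w$ and $v[x]$ is reducible, or
\item $v$ is a suffix of $w$ and $v[e]$ is reducible.
\end{enumerate}
In each case $m_w(x,y)$ or $w[e]$ encompasses the reducible term, so $w$ is
not open. Conversely, suppose that $w[e]$ is reducible. If $e$ is reducible,
(3) holds for the empty word. Otherwise $v[e]$ is a redex for some suffix $v$
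of $w$. Lemma~\ref{lem:paths} with $M = x$, $a = e$ and $b = y$ shows that
$v \in W$ or that $v[x]$ is a redex. The former gives (3), and the latter
gives (2) by the observation. Finally, suppose that $w[e]$ is a normal form
and $m_w(x,y)$ is reducible. Then $w[x]$ and $w[y]$ are normal forms. So the
redex lies at a position in $\PosF(m)$, and the observation gives (1).

The words $v \in W'$ which qualify in (1)--(3) can be listed in polynomial
time. After adding a marker at each end of $w$, openness means that no word
from a list of polynomial total length occurs as a factor. The construction
of Aho and Corasick \cite{AC75} yields a deterministic automaton for this
condition in polynomial time.
\end{proof}

\subsection{Decision Procedure}

\begin{thm}
\label{thm:ptime}
For finite $\xF$, $\xR$ and $\xB$, it is decidable in polynomial time whether
$\NF(\xR)$ is closed under $\sim$.
\end{thm}

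\begin{proof}
By Lemmata~\ref{lem:split} and \ref{lem:open}, closure holds if and only if
\begin{enumerate}
\item the $\xB$-sides of all critical cliffs are reducible,
\item for every site, all open words belong to $W$, and
\item for every site and every $w \in W$, the term $m_w(e,e')$ is reducible.
\end{enumerate}
There are polynomially many overlaps and sites. Condition (1) is checked by
unification and matching on terms represented as directed acyclic graphs. By
Lemma~\ref{lem:dfa}, condition (2) is an inclusion between deterministic
automata of polynomial size. Condition (3) concerns polynomially many terms
of polynomial size.
\end{proof}

\begin{cor}
\label{cor:dec}
Let $\xB$ be finite and $\sim$ decidable. For finite \textup{TRS}s over a
finite signature which terminate modulo $\xB$, the Church--Rosser property
modulo $\xB$ is decidable.
\end{cor}

\begin{proof}
Every term has finitely many reducts, so joinability is decidable. Apply
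Theorems~\ref{thm:main} and \ref{thm:ptime}.
\end{proof}

Thus dropping left-linearity adds only polynomial time to the joinability
tests of Theorem~\ref{thm:nhm}. The assumption on $\sim$ cannot be omitted.
For linear $\xB$, ground terms $s$ and $t$, and a fresh constant $\m{c}$, the
TRS $\{\m{c} \to s,\, \m{c} \to t\}$ terminates modulo $\xB$, and it is
$\xB$-complete exactly if $s \sim t$.

The dependence on the signature in Example~\ref{exa:plain} is a general
phenomenon.

\begin{cor}
\label{cor:spare}
Let $\xR$ be finite and $\xB$-complete. Suppose that two different normal
forms are equivalent, and that some non-constant symbol $g \in \xF$ occurs in
no left-hand side. Then the left-linear rules of $\xR$ form a $\xB$-complete
presentation of $\xR$.
\end{cor}

\begin{proof}
Some $e \approx e' \in \xB^\pm$ with $e \neq e'$ applies to a normal form, so
$e$ is a normal form. Let $\ell$ be a non-linear left-hand side and consider
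a site for $\ell$ and this equation. The word $w = (g,1)$ is not in $W$ and
$w[e]$ is a normal form. By Theorem~\ref{thm:main} and Lemma~\ref{lem:open},
$m_w(x,y)$ is reducible. No left-hand side contains $g$, and the substitution
$\{x \mapsto w[x],\, y \mapsto w[y]\}$ is injective on terms without $g$.
Hence $m$ is reducible, so $\ell$ strictly encompasses a left-hand side. By
well-foundedness, every left-hand side encompasses a linear one. Now apply
Lemma~\ref{lem:nf}.
\end{proof}

\section{AC Axioms}
\label{sec:ac}

Corollary~\ref{cor:spare} shows that ordinary rewriting can rarely exploit a
rule like $x - x \to \m{0}$ in the presence of AC symbols. The natural remedy
is to linearize the left-hand side and to test the copies of a variable for
equivalence, in the manner of conditional linearization \cite{dV99}. We show
that for AC this requires no new critical pairs.

\subsection{Loose Rewriting}

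\begin{defi}
A term $s$ is a \emph{loose instance} of $\ell$ via $\sigma$ if $s$ agrees
with $\ell$ on $\PosF(\ell)$ and $s|_q \sim \sigma(\ell|_q)$ for all
$q \in \PosV(\ell)$. We write $s \loose s[r\sigma]_o$ if $\ell \to r \in \xR$
and $s|_o$ is a loose instance of $\ell$ via $\sigma$, where $\sigma(x)$ is
the subterm of $s|_o$ at the leftmost position of $x$ in $\ell$.
\end{defi}

Another choice of $\sigma$ would give an equivalent result. The relation
$\loose$ is closed under contexts and substitutions and satisfies
${\to} \subseteq {\loose} \subseteq {\to_{\xR/\xB}}$. For left-linear TRSs it
equals $\to$. A loose step needs only syntactic matching and equivalence
tests, which for AC amount to flattening and sorting.

\begin{lem}
\label{lem:lift}
If $u_0 \loose v_0$ and $u$ is a loose instance of $u_0$ via $\tau$, then
$u \loose v$ for some $v \sim v_0\tau$.
\end{lem}

\begin{proof}
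Let the step use $\ell \to r$ and $\sigma$ at position $o$. The term $u|_o$
agrees with $\ell$ on $\PosF(\ell)$, and
$u|_{oq} \sim u_0|_{oq}\tau \sim \sigma(\ell|_q)\tau$ for
$q \in \PosV(\ell)$. Hence $u \loose v$ with
$v \sim u[r\sigma\tau]_o \sim v_0\tau$.
\end{proof}

\begin{defi}
A term is \emph{unbranched} if no two of its function positions are parallel.
The set $\xB$ is \emph{unbranched} if both sides of all its equations are. It
has \emph{finite classes} if $[t]$ is finite for every term $t$.
\end{defi}

Every set of associativity and commutativity axioms is unbranched and has
finite classes. If $\xB$ has finite classes, the \emph{rank} of $t$ is the
greatest size of a member of $[t]$. Equivalent terms have the same rank, and
proper subterms have smaller rank.

\begin{lem}
\label{lem:rep}
Let $\xB$ have finite classes, let $e$ be an unbranched term and $\theta$ a
substitution. One can choose a representative $\hat{t}$ in every class $[t]$
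such that subterms of representatives are representatives and
$e\hat{\theta}$ is a representative, where
$\hat{\theta}(z) = \widehat{\theta(z)}$ for $z \in \Var(e)$.
\end{lem}

\begin{proof}
The terms $e|_q\theta$ with $q \in \PosF(e)$ are nested, so they have
different ranks and lie in different classes. Select one member from every
class such that all these terms are selected. We define $\hat{t}$ by
recursion on the rank. If the selected member of $[t]$ is a variable,
$\hat{t}$ is this variable. If it is $f(t_1,\dots,t_k)$, then
$\hat{t} = f(\hat{t}_1,\dots,\hat{t}_k)$. The first property is immediate.
By structural induction, $d\hat{\theta}$ is the representative of $[d\theta]$
for every subterm $d$ of $e$.
\end{proof}

As before, let $\xR \subseteq {>}$. We say that $u$ \emph{covers} $s$ if
$s \sim u$ and for every step $s \loose t$ there is a step $u \loose v$ with
$t \con{s} v$. Covering is reflexive and transitive.

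\begin{lem}
\label{lem:cover}
Let $\xB$ be unbranched with finite classes and let $\xR$ be
$\loose$-connected. If $s \sim u$, then $u$ covers $s$.
\end{lem}

\begin{proof}
We show by induction on $n$ that $u$ covers $s$ if $u$ results from $s$ by
replacing a subterm of rank at most $n$ by an equivalent term. For $n = 0$
there is nothing to show. Such a replacement is a sequence of $\xB$-steps on
subterms of rank at most $n$. So we may assume $s = C[e\theta]$ and
$u = C[e'\theta]$, where $e \approx e' \in \xB^\pm$, $e \neq e'$, and
$e\theta$ has rank at most $n$. Let $p$ be the position of the hole. The term
$e$ is not a variable, for then it would be a proper subterm of the
equivalent term $e'$. So $\theta(z)$ has rank less than $n$ for all
$z \in \Var(e)$.

Choose representatives for $e$ and $\theta$ by Lemma~\ref{lem:rep}. Consider
the subterms of $C$ which are parallel to $p$ and have rank less than $n$.
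Replace the outermost ones by their representatives and call the result $C'$.
Put $s' = C'[e\hat{\theta}]$ and $u' = C'[e'\hat{\theta}]$. By the induction
hypothesis, $s'$ covers $s$ and $u$ covers $u'$. It remains to show that $u'$
covers $s'$. By construction, every subterm of $s'$ which has rank less than
$n$ and lies below or parallel to $p$ is a representative.

Let $s' \loose t$ use $\ell \to r$ and $\sigma$ at position $o$. If
$p \geq oq$ for some $q \in \PosV(\ell)$, then $u'|_o$ is a loose instance of
$\ell$ via $\sigma$, so $u' \loose v$ for some $v \sim t$.

Otherwise each position $oq$ with $q \in \PosV(\ell)$ lies strictly below $p$
or is parallel to $p$. Let $X$ be the set of variables $\ell|_q$ with
$oq > p$. For $x \in X$, the subterms $s'|_{oq}$ with $\ell|_q = x$ are
equivalent and have rank less than $n$. So they are representatives, and
hence all of them equal $\sigma(x)$. Let $\sigma_0$ agree with $\sigma$ on
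$X$ and map the other variables of $\ell$ to distinct fresh variables. Let
$\tau$ be the substitution for these fresh variables with
$\ell\sigma_0\tau = \ell\sigma$. The term $s_0 = s'[\ell\sigma_0]_o$ differs
from $s'$ only at positions parallel to $p$. Therefore
\[
t_0 = s'[r\sigma_0]_o \;\leftarrow\; s_0 \;\leftrightarrow_\xB\;
s_0[e'\hat{\theta}]_p = u_0
\]
is a local cliff of ordinary rewriting, and it is not a variable cliff.
Lemma~\ref{lem:prime}(2) gives $u_0 \loose v_0$ with $t_0 \con{s_0} v_0$. The
term $u'$ is a loose instance of $u_0$ via $\tau$, so Lemma~\ref{lem:lift}
gives $u' \loose v$ with $v \sim v_0\tau$. Since $t = t_0\tau$ and
$s_0\tau \sim s'$, we obtain $t \con{s'} v$.
\end{proof}

\begin{lem}
\label{lem:coverCR}
Let $\xB$ have finite classes. If all local peaks are connected and
equivalent terms cover each other, then $\loose$ is Church--Rosser modulo
$\xB$.
\end{lem}

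\begin{proof}
By covering, the set of $\loose$-normal forms is closed under $\sim$. Let
$s \sim s'$, $s \loose t$ and $s' \loose t'$. Take any choice of
representatives provided by Lemma~\ref{lem:rep}. There are steps
$\hat{s} \loose v$ and $\hat{s} \loose v'$ with $t \con{s} v$ and
$t' \con{s} v'$. Equivalent subterms of $\hat{s}$ are identical, so both are
ordinary rewrite steps. Hence $v \con{s} v'$, and Lemma~\ref{lem:newman}
applies.
\end{proof}

\begin{thm}
\label{thm:loose}
Let $\xB$ be unbranched with finite classes, for instance \textup{AC}, and
let $\xR$ be any \textup{TRS} which terminates modulo $\xB$. Then $\loose$ is
Church--Rosser modulo $\xB$ if and only if all pairs in
$\PCP(\xR) \cup \PCP^\pm(\xR,\xB^\pm)$ are $\loose$-joinable. In that case
$\to_{\xR/\xB}$ is Church--Rosser modulo $\xB$ as well.
\end{thm}

\begin{proof}
The condition is clearly necessary. If it holds, $\xR$ is $\loose$-connected
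for ${>} = {\to^+_{\xR/\xB}}$, and Lemmata~\ref{lem:prime}(1),
\ref{lem:cover} and \ref{lem:coverCR} apply. The last statement follows from
${\loose} \subseteq {\to_{\xR/\xB}}$.
\end{proof}

\begin{exa}
Let $+$ be an AC symbol and let $\xR$ consist of the rules
\begin{align*}
\m{0} + x &\to x & \m{s}(x) + y &\to \m{s}(x + y) & x - \m{0} &\to x \\
x + \m{0} &\to x & x + \m{s}(y) &\to \m{s}(x + y) &
\m{s}(x) - \m{s}(y) &\to x - y \\
&&&& x - x &\to \m{0}
\end{align*}
For termination modulo AC, interpret $\m{0}$, $\m{s}(x)$, $x + y$ and $x - y$
over the integers greater than $1$ by $2$, $x+1$, $xy$ and $x+y$. The
critical pairs of the addition rules, among themselves and with AC, are
joinable. Indeed, both sides normalize to $\m{s}^k(t)$ with the same $k$,
where $t$ is $\m{0}$ or a sum of the same variables. Up to symmetry, the only
other critical pairs are $\m{0} \approx \m{0}$ and $x - x \approx \m{0}$. So
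$\loose$ is Church--Rosser modulo AC and decides the equational theory.
Ordinary rewriting does not, because the split term $(x + y) - (y + x)$ is
irreducible.
\end{exa}

\subsection{Limitations}

Neither assumption on $\xB$ can be dropped from Theorem~\ref{thm:loose}.

\begin{exa}
The set $\xB = \{\m{a} \approx \m{b},\,
\m{k}(\m{a},\m{b}) \approx \m{k}'(\m{a},\m{b})\}$ preserves sizes and has
finite classes. The TRS $\{\m{k}(x,x) \to \m{c}\}$ terminates modulo $\xB$
and has no critical peaks or cliffs. Yet $\m{k}'(\m{a},\m{b})$ and $\m{c}$
are convertible and inequivalent $\loose$-normal forms.
\end{exa}

\begin{exa}
We omit parentheses after unary symbols. The set
$\xB = \{\m{ghgb} \approx \m{d},\, \m{hgb} \approx \m{b}\}$ is unbranched.
The rules $\m{f}(\m{g}x,x) \to \m{c}$ and $\m{f}(x,\m{h}x) \to \m{c}$
terminate modulo $\xB$, as they decrease the number of symbols $\m{f}$. There
is no critical peak. The two critical cliffs have the $\xB$-sides
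$\m{f}(\m{d},\m{hgb})$ and $\m{f}(\m{gb},\m{b})$. Both rewrite loosely to
$\m{c}$, the first because $\m{d} \sim \m{gb}$. Yet $\m{f}(\m{d},\m{b})$ is a
$\loose$-normal form which is convertible with $\m{c}$ and not equivalent
to it.
\end{exa}

For general theories with finite classes, no other computable finite set of
pairs can repair the criterion. A set of equations is \emph{permutative} if
in each equation every symbol and every variable occurs equally often on both
sides. Its classes are then finite, and they are computable if the set is
finite. Schmidt-Schau{\ss} \cite{S89} proved that it is undecidable whether
two given terms are unifiable modulo a given finite permutative set.

\begin{thm}
Let $\xR = \{\m{k}(x,x) \to \m{c}\}$. It is undecidable whether $\loose$ is
Church--Rosser modulo a given finite permutative set $\xB$.
\end{thm}

\begin{proof}
Let $\xB_0$ be finite and permutative and let $a$ and $b$ be terms, all
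without the symbols $\m{k}$, $\m{k}'$ and $\m{c}$. The set
\[
\xB = \xB_0 \cup
\{\m{k}(a,b) \mathbin{\m{k}'} \m{c} \approx
\m{k}(a \mathbin{\m{k}'} b, \m{c})\},
\]
where $\m{k}'$ is a binary infix symbol, is permutative. The TRS $\xR$
decreases sizes and hence terminates modulo $\xB$. Replacing all outermost
subterms with root $\m{k}$, $\m{k}'$ or $\m{c}$ by one fixed variable turns
$\xB$-conversions into $\xB_0$-conversions. So $a$ and $b$ are unifiable
modulo $\xB$ if and only if they are unifiable modulo $\xB_0$.

Suppose that $\theta$ is a $\xB_0$-unifier without the new symbols. Then
$\m{k}(a\theta \mathbin{\m{k}'} b\theta, \m{c})$ and
$\m{c} \mathbin{\m{k}'} \m{c}$ are convertible $\loose$-normal forms of
different sizes. So $\loose$ is not Church--Rosser modulo $\xB$.

Suppose that there is no unifier. Then no instance of $\m{k}(a,b)$ is a loose
instance of $\m{k}(x,x)$. By comparing sizes, the same holds for
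$\m{k}(a \mathbin{\m{k}'} b, \m{c})$. Consider $s \loose t$ and
$s \leftrightarrow_\xB u$. It follows that the steps are parallel, or the
$\xB$-step lies in an argument of the contracted subterm, or that subterm
lies in the substitution part of the $\xB$-step. In the first two cases
$u \loose v$ for some $v \sim t$. In the third case $t$ and $u$ are
$\loose$-joinable, as at the end of the proof of Lemma~\ref{lem:prime}. Thus
equivalent terms cover each other. Since $\xR$ has no critical peaks, all
local peaks are connected. By Lemma~\ref{lem:coverCR}, $\loose$ is
Church--Rosser modulo $\xB$.
\end{proof}

In contrast, Corollary~\ref{cor:dec} decides the same question for ordinary
rewriting and all these theories.

\section{Completion}
\label{sec:completion}

\subsection{Inference System}

We use the version of Avenhaus' inference system from
\cite[Definition~4.1]{NHM25} without change. It depends on a $\xB$-compatible
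reduction order $>$. Below, $s \approx^\pm t$ stands for $s \approx t$ or
$t \approx s$.
\[
\begin{array}{l@{\quad}r@{\;\vdash\;}l@{\quad}l}
\textsf{deduce} & \xE,\xR & \xE \cup \{s \approx t\},\xR
 & \text{if } s \leftarrow_\xR \cdot \to_\xR t \\
\textsf{deduce} & \xE,\xR & \xE,\xR \cup \{t \to s\}
 & \text{if } s \leftarrow_\xR \cdot \leftrightarrow_\xB t \\
\textsf{orient} & \xE \uplus \{s \approx^\pm t\},\xR
 & \xE,\xR \cup \{s \to t\} & \text{if } s > t \\
\textsf{delete} & \xE \uplus \{s \approx t\},\xR & \xE,\xR
 & \text{if } s \sim t \\
\textsf{simplify} & \xE \uplus \{s \approx^\pm t\},\xR
 & \xE \cup \{u \approx t\},\xR & \text{if } s \to_{\xR/\xB} u \\
\textsf{collapse} & \xE,\xR \uplus \{s \to t\}
 & \xE \cup \{u \approx t\},\xR & \text{if } s \to_\xR u \\
\textsf{compose} & \xE,\xR \uplus \{s \to t\}
 & \xE,\xR \cup \{s \to u\} & \text{if } t \to_{\xR/\xB} u
\end{array}
\]
A \emph{run} for $\xE$ is a finite or infinite sequence
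$(\xE,\varnothing) = (\xE_0,\xR_0) \vdash (\xE_1,\xR_1) \vdash \cdots$. We
extend a finite run by repeating its last pair. For all $i$ we have
$\xR_i \subseteq {>}$ and
${\leftrightarrow^*_{\xE_i \cup \xR_i \cup \xB}} =
{\leftrightarrow^*_{\xE \cup \xB}}$
\cite[Corollary~4.7 and Lemma~4.8]{NHM25}. Let
\[
\xR_\infty = \bigcup_i \xR_i
\qquad\text{and}\qquad
\xR_\omega = \bigcup_i \bigcap_{j \geq i} \xR_j,
\]
and define $\xE_\infty$ and $\xE_\omega$ in the same way. The run is
\emph{non-failing} if $\xE_\omega = \varnothing$. From now on $\to$,
$\loose$ and $\con{s}$ refer to $\xR_\omega$.

For infinite runs, \textsf{collapse} has to be restricted already when
$\xB = \varnothing$ \cite{HMSW19}. We use a restriction which covers all
finite runs as well as all runs that obey the encompassment condition of
\cite{A95}.

\begin{defi}
A \textsf{collapse} step on $s \to t$ is \emph{flat} if $s$ is rewritten by a
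rule whose left-hand side is a variant of $s$. A run is \emph{admissible} if,
for every term $s$, only finitely many flat steps remove a rule whose
left-hand side is a variant of $s$.

For ${\gen} \in \{\to,\loose\}$, a run is \emph{$\gen$-fair} if every pair in
$\PCP(\xR_\omega)$ is $\gen$-joinable or belongs to
$\leftrightarrow_{\xE_\infty \cup \xR_\infty}$, and every pair in
$\PCP^\pm(\xR_\omega,\xB^\pm)$ is $\gen$-joinable or belongs to
$\leftrightarrow_{\xR_\infty}$.
\end{defi}

For finite runs, $\to$-fairness is the fairness of
\cite[Definition~4.2]{NHM25} with the requirement of left-linearity deleted.

\subsection{Correctness Proof}

Fix an admissible and non-failing run. We define $\coni{s}$ like $\con{s}$,
but with conversions in $\xE_\infty \cup \xR_\infty \cup \xB$. The next two
lemmata use the standard technique of proof transformations \cite{B91}.

\begin{lem}
\label{lem:persist}
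If $s \to_{\xR_\infty} t$, then $s \to v$ and $v \coni{s} t$ for some $v$.
\end{lem}

\begin{proof}
By closure under contexts and substitutions, it suffices to treat a rule
$s \to t \in \xR_i$. Let $k(s,i)$ be the number of flat steps from
$(\xE_i,\xR_i)$ onwards which remove a rule whose left-hand side is a variant
of $s$. We use lexicographic induction on $(s,k(s,i),t)$. The first component
is taken up to variants and ordered by strict encompassment, and the last one
is ordered by $>$.

If the rule belongs to $\xR_\omega$, take $v = t$. Otherwise it lies in
$\xR_j \setminus \xR_{j+1}$ for some $j \geq i$. If it is removed by
\textsf{compose}, then $s \to u \in \xR_{j+1}$ with $t > u$ and
$u \coni{s} t$. Since $k(s,j+1) \leq k(s,i)$, the induction hypothesis
applies to the new rule and gives the claim.

If it is removed by \textsf{collapse}, then $s = C[\ell\sigma]$ and
$C[r\sigma] \approx t \in \xE_{j+1}$ for some $\ell \to r \in \xR_{j+1}$.
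Either $s$ strictly encompasses $\ell$, or the step is flat and
$k(\ell,j+1) < k(s,i)$. The induction hypothesis gives $\ell \to v'$ with
$v' \coni{\ell} r$. Thus
$s \to C[v'\sigma] \coni{s} C[r\sigma] \coni{s} t$.
\end{proof}

\begin{lem}
\label{lem:transform}
Every conversion in $\xE_\infty \cup \xR_\infty \cup \xB$ can be transformed
into a conversion in $\xR_\omega \cup \xB$ with the same ends, such that
every new term $b$ satisfies $a \gtrsim b$ for some old term $a$. In
particular, ${\coni{s}} = {\con{s}}$ for all $s$.
\end{lem}

\begin{proof}
The order $>$ induces a well-founded order on classes. Give an
$\xE_\infty$-step between $a$ and $b$ the multiset $\{[a],[b]\}$ as its
weight. Give a step from $a$ to $b$ by a rule in
$\xR_\infty \setminus \xR_\omega$ the weight $\{[a]\}$. Steps with
$\xR_\omega$ or $\xB$ have no weight. We compare weights, and multisets of
weights, by the multiset extension, which is well-founded. It suffices to
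replace any weighted step by a conversion whose weights are all smaller and
whose terms are bounded as required.

For a rewrite step this is Lemma~\ref{lem:persist}. Consider an
$\xE_\infty$-step between $a$ and $b$. As $\xE_\omega = \varnothing$, its
equation is removed at some point. In the case of \textsf{orient} the step
becomes an $\xR_\infty$-step, and in the case of \textsf{delete} it becomes a
$\xB$-conversion. In the case of \textsf{simplify} it becomes, up to
symmetry,
\[
a \sim a' \to_{\xR_\infty} c' \sim c \leftrightarrow_{\xE_\infty} b
\]
with $a > c$. The possible new weights $\{[a]\}$, $\{[b]\}$ and
$\{[c],[b]\}$ are smaller than $\{[a],[b]\}$.
\end{proof}

\begin{thm}
\label{thm:runs}
Consider a finite or infinite run for $\xE$ which is admissible and
non-failing. Then $\xR_\omega$ is a presentation of $\xE$ which terminates
modulo $\xB$, and the following statements hold.
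\begin{enumerate}
\item $\xR_\omega$ is $\xB$-complete if and only if the run is $\to$-fair and
every split term of $\xR_\omega$ is $\xR_\infty$-reducible.
\item If $\xB$ is unbranched with finite classes, then $\loose$ is
Church--Rosser modulo $\xB$ if and only if the run is $\loose$-fair.
\end{enumerate}
\end{thm}

\begin{proof}
The first claim follows from Lemma~\ref{lem:transform} and
$\xR_\omega \subseteq {>}$. The only-if directions follow from the
definitions and Theorem~\ref{thm:main}.

For the if directions, we show that $\xR_\omega$ is $\gen$-connected whenever
the run is $\gen$-fair. Pairs which are $\gen$-joinable need no further
argument. For any other prime critical peak $t \leftarrow s \to u$, fairness
gives $t \coni{s} u$ and hence $t \con{s} u$. For any other prime critical
cliff $t \leftarrow s \leftrightarrow_\xB u$, fairness and $u > t$ give
$u \to_{\xR_\infty} t$. By Lemmata~\ref{lem:persist} and \ref{lem:transform}
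we have $u \to v$ and $v \con{s} t$ for some $v$.

Now (2) follows from Lemmata~\ref{lem:prime}(1), \ref{lem:cover} and
\ref{lem:coverCR}. For (1), the split terms are $\xR_\omega$-reducible by
Lemma~\ref{lem:persist}, so Lemma~\ref{lem:cr} applies.
\end{proof}

The special case of (1) in which the run is finite and $\xR_\omega$ is
left-linear is \cite[Theorem~4.12]{NHM25}. The additional condition in (1)
needs no new inference rule: a split term is the $\xB$-side of a local cliff,
so \textsf{deduce} can make it reducible. By (2), an implementation of
left-linear AC completion may accept non-left-linear rules, provided that the
final system is used with loose rewriting.

Decidability also provides a stopping test, which succeeds whenever a finite
result exists for the chosen order. For $\xB = \varnothing$, compare
\cite{DMT88}.

\begin{cor}
Let $\xF$, $\xE$ and $\xB$ be finite and $\sim$ decidable. Consider an
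admissible and non-failing run for $\xE$ which satisfies the conditions in
Theorem~\ref{thm:runs}\textup{(1)}. It is decidable whether a given $\xR_i$
is a $\xB$-complete presentation of $\xE$. This is the case for some $i$ if
and only if $\xE$ has a finite $\xB$-complete presentation contained in $>$.
\end{cor}

\begin{proof}
The TRS $\xR_i$ is finite and contained in both $>$ and
$\leftrightarrow^*_{\xE \cup \xB}$. So it is a $\xB$-complete presentation of
$\xE$ if and only if it is Church--Rosser modulo $\xB$ and joins the
equations of $\xE$. This is decidable by Corollary~\ref{cor:dec}.

Let $\xS \subseteq {>}$ be a finite $\xB$-complete presentation of $\xE$.
Since $\xR_\omega$ is a $\xB$-complete presentation of $\xE$ too, it reduces
every left-hand side of $\xS$ by \eqref{eq:step}. Finitely many rules of
$\xR_\omega$ suffice for this, and some $\xR_i$ contains all of them. Then
$\NF(\xR_i) \subseteq \NF(\xS)$, and Lemma~\ref{lem:nf} applies. The other
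direction is trivial.
\end{proof}

\section{Conclusion}

Under termination modulo $\xB$, the only role of left-linearity in Huet's
criterion is to keep normal forms closed under the axioms
(Theorem~\ref{thm:main}), and this closure can be tested in polynomial time
(Theorem~\ref{thm:ptime}). For AC, the test becomes unnecessary when repeated
variables are compared modulo the axioms (Theorem~\ref{thm:loose}). Both
criteria carry over to finite and infinite runs of the existing inference
system (Theorem~\ref{thm:runs}).

Our results do not remove the divergence described in
\cite[Example~7.1]{NHM25}, which already occurs for left-linear rules, and we
have not evaluated loose rewriting experimentally. It also remains open to
characterize exactly the sets of axioms for which the criterion of
Theorem~\ref{thm:loose} is valid.

\end{document}
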